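\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\InfPi}[1]{\Pi_{\infty}^{(#1)}}
\newcommand{\FinPi}[1]{\Pi_{\mathrm{fin}}^{(#1)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A counting proof that the first gap between\\ $r$-graph Tur\'an densities is the longest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{gap} is an open subinterval of $(0,1)$ containing no Tur\'an density of a family of $r$-graphs. Erd\H os showed that $(0,r!/r^r)$ is a gap, and Pikhurko [Electron.\ J.\ Combin.\ \textbf{22} (2015) P4.15] used Lagrangians to show that it is the unique longest one. We prove this by counting edges, with no Lagrangians and no separate argument for uniqueness. The same count shows that every gap above $r!/r^r$ is at most half as long.
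\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a collection of $r$-element subsets, called \emph{edges}, of a finite vertex set. Consider a finite or infinite family $\F$ of $r$-graphs, each with at least one edge. An $r$-graph is \emph{$\F$-free} if none of its subgraphs is isomorphic to a member of $\F$, and $\ex(n,\F)$ denotes the largest number of edges in such an $r$-graph with $n$ vertices. The study of this function began with Tur\'an~\cite{turan}; see Keevash~\cite{keevash} for a survey.

Averaging over vertex-deleted subgraphs shows that $\ex(n,\F)/\binom nr$ is non-increasing for $n\ge r$ (Katona, Nemetz and Simonovits~\cite{kns}). Its limit
\[
\pi(\F):=\lim_{n\to\infty}\frac{\ex(n,\F)}{\binom nr}
\]
is the \emph{Tur\'an density} of $\F$. Write $\InfPi r$ for the set of all these limits and $\FinPi r$ for those that come from finite families. We permit $\F=\emptyset$, which has density $1$.

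For fixed $r\ge2$, call an interval $(a,b)$ with $0\le a<b\le1$ a \emph{gap} if it contains no element of $\InfPi r$. (Using $\FinPi r$ gives the same notion; see Section~\ref{prelim}.) Let $g_r$ be the supremum of the lengths of gaps. By a theorem of Erd\H os~\cite{erdos}, one gap is $(0,r!/r^r)$. Pikhurko~\cite[Theorem~1]{gap} proved for all $r\ge3$ that every other gap is shorter. We give a simpler proof of his theorem, in the following stronger form.

\begin{theorem}\label{th:gap}
Let $r\ge2$. The interval $(0,r!/r^r)$ is a gap, and each gap not contained in it has length at most $r!/(2r^r)$. In particular, $g_r=r!/r^r$, and this length is attained by $(0,r!/r^r)$ alone.
\end{theorem}

Since $r!/r^r\to0$, a conjecture of Grosu~\cite{grosu} follows, as it does in~\cite{gap}.

\begin{corollary}
The set $\bigcup_{r\ge2}\InfPi r$ is dense in $[0,1]$.\qed
\end{corollary}

Gaps above $r!/r^r$ do exist when $r=3$, by a result of Baber and Talbot~\cite{bt}. On the other hand, Liu and Pikhurko~\cite{lp} proved that $\InfPi r$ contains an interval $[1-\delta_r,1]$ with $\delta_r>0$ for each $r\ge3$. Li, Liu and Mubayi showed that it contains all of $[r!/r^r,1]$ when $r$ is sufficiently large (as reported in the introduction of~\cite{ll}), which supersedes our bound for such $r$. We use none of these much harder results.

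The proof in~\cite{gap} builds a complete $r$-graph edge by edge and follows its Lagrangian, the maximum of the edge polynomial over a simplex. It needs three facts: Lagrangians are Tur\'an densities, one edge raises the Lagrangian by at most $r!/r^r$, and equality can occur only at the first step. We keep its plan of climbing towards $1$ in short steps, together with its use of the AM--GM inequality and of complete multipartite $r$-graphs. The new ingredient is the choice of the densities. We consider all $r$-graphs whose edges split into $k$ classes, \emph{any two of which together are $r$-partite}. Their maximum limiting density is a Tur\'an density directly from the definition, so polynomials, optimal weightings and the passage from weightings back to Tur\'an densities are not needed. Also, the smaller of two classes has at most half the size of a largest $r$-partite $r$-graph, so there is no equality case to examine.

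The device of forbidding everything outside a subgraph-closed class is standard; see, for example, \cite[Section~3]{grosu} and \cite[Section~2]{gap}. Discarding the smaller class is akin to a step of Gillott and Randall Shaw~\cite[Lemma~9]{gs}, who delete a lightest edge to bound the ratio of consecutive Lagrangians by $2$.

Section~\ref{prelim} fixes notation, and Section~\ref{main} proves Theorem~\ref{th:gap}. The result of Erd\H os is quoted without proof in~\cite{gap}. To keep this note self-contained, we recall a standard proof of it in Section~\ref{first}.

\section{Preliminaries}\label{prelim}

Fix $r\ge2$. Write $[m]:=\{1,\dots,m\}$ and
\[
\theta:=\frac{r!}{r^r}=\lim_{n\to\infty}\frac{(n/r)^r}{\binom nr}.
\]
An $r$-graph is \emph{$r$-partite} if its vertices can be labelled by elements of $[r]$ so that each edge receives all $r$ labels. If it has $n$ vertices, then it has at most $(n/r)^r$ edges, by the AM--GM inequality.

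For $m\ge r$, the \emph{complete $m$-partite} $r$-graph $K_m(t)$ has $m$ disjoint parts of size $t$, and its edges are the $r$-sets that meet $r$ different parts. It has $mt$ vertices and $\binom mr t^r$ edges. Letting $t\to\infty$, we get
\begin{equation}\label{eq:lower}
\pi(\F)\ge\frac{r!}{m^r}\binom mr\qquad\text{if $K_m(t)$ is $\F$-free for all $t$.}
\end{equation}

\begin{lemma}[Erd\H os~\cite{erdos}]\label{lm:erdos}
If $\pi(\F)>0$, then $\pi(\F)\ge\theta$.
\end{lemma}

Although we do not need it below, let us recall why $\FinPi r$ is dense in $\InfPi r$ (see Brown and Simonovits~\cite{bs}), so that the two sets have the same gaps. The members of $\F$ with at most $n$ vertices form, up to isomorphism, a finite family $\F'$. Since $\ex(n,\F')=\ex(n,\F)$, we have $\pi(\F)\le\pi(\F')\le\ex(n,\F)/\binom nr$, and the right-hand side tends to $\pi(\F)$.

\section{Proof of Theorem~\ref{th:gap}}\label{main}

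For $k\ge1$, call an $r$-graph \emph{$k$-good} if its edges can be partitioned into possibly empty classes $E_1,\dots,E_k$ so that $E_i\cup E_j$ is $r$-partite for all $i,j\in[k]$. Let $\F_k$ consist of the $r$-graphs that are not $k$-good, and put $p_k:=\pi(\F_k)$. Subgraphs of $k$-good $r$-graphs are $k$-good, so being $\F_k$-free is the same as being $k$-good. A $1$-good $r$-graph is $r$-partite, so $p_1\le\theta$.

Let $k\ge2$. In a $k$-good $r$-graph on $n$ vertices we have $|E_1|+|E_2|\le(n/r)^r$, and deleting the smaller of these two classes leaves a $(k-1)$-good $r$-graph. Hence $\ex(n,\F_k)\le\ex(n,\F_{k-1})+\frac12(n/r)^r$, which gives
\begin{equation}\label{eq:step}
p_k\le p_{k-1}+\theta/2.
\end{equation}

Next, $K_m(t)$ is $\binom mr$-good: classify its edges by the set of parts that they meet. Indeed, given two sets $A$ and $B$ of $r$ parts each, label the parts in $A$ by $1,\dots,r$, reuse the labels of $A\setminus B$ bijectively on $B\setminus A$, and label the other parts arbitrarily. Every edge in the class of $A$ or of $B$ then receives all $r$ labels. Letting $m\to\infty$ in~\eqref{eq:lower}, we obtain $\sup_k p_k=1$.

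Now let $(a,b)$ be a gap with $b>\theta$, and take the least $k$ with $p_k>a$. As $p_k$ is a Tur\'an density, $p_k\ge b>p_1$. So $k\ge2$ and $p_{k-1}\le a$, and \eqref{eq:step} yields $b-a\le\theta/2$. All remaining gaps lie inside $(0,\theta)$, which is itself a gap by Lemma~\ref{lm:erdos}.\qed

\section{Proof of Lemma~\ref{lm:erdos}}\label{first}

This is the well-known convexity argument. By~\eqref{eq:lower} with $m=r$, it suffices to show that $K_r(t)$ is $\F$-free for each fixed $t$. Let $G$ be an $\F$-free $r$-graph with $n$ vertices and $\ex(n,\F)$ edges. Choose vertices $x_{i,j}$, for $i\in[r]$ and $j\in[t]$, independently and uniformly at random. For $0\le s\le r$, let $Q_s$ be the event that
\[
\{x_{1,j_1},\dots,x_{s,j_s},x_{s+1,1},\dots,x_{r,1}\}\text{ is an edge of $G$ for all }j_1,\dots,j_s\in[t].
\]
Then $\mathbf P(Q_0)=r!\,\ex(n,\F)/n^r\to\pi(\F)>0$ as $n\to\infty$.

For $s\in[r]$, condition on all $x_{i,j}$ with $i\ne s$, and let $Y$ be the conditional probability of $Q_{s-1}$. Under this conditioning, $Q_s$ is the intersection of $t$ independent events of probability $Y$, one for each of $x_{s,1},\dots,x_{s,t}$. By Jensen's inequality,
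\[
\mathbf P(Q_s)=\mathbf E[Y^t]\ge(\mathbf E[Y])^t=\mathbf P(Q_{s-1})^t.
\]
Thus $\mathbf P(Q_r)\ge\mathbf P(Q_0)^{t^r}$ stays bounded away from $0$, while the probability that two of the chosen vertices coincide is at most $(rt)^2/n$. For large $n$, some outcome in $Q_r$ therefore consists of $rt$ distinct vertices. So $K_r(t)$ is a subgraph of $G$, and hence is $\F$-free.\qed

\end{document}
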